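\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\des{\mathsf{des}}
\def\maj{\mathsf{maj}}
\def\exc{\mathsf{exc}}
\def\den{\mathsf{den}}
\def\inv{\mathsf{inv}}
\def\imv{\mathsf{imv}}
\def\Inv{\mathsf{Inv}}
\def\Des{\mathsf{Des}}
\def\Exc{\mathsf{Exc}}
\def\Nexc{\mathsf{Nexc}}
\def\Excp{\mathsf{Excp}}
\def\se{\mathsf{e}}
\def\sd{\mathsf{d}}
\def\wt{\mathsf{wt}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the gap-level Euler-Mahonian identity\\[3pt]
for multipermutations}
\end{center}
\begin{center}
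Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
The descent number and the major index, as well as the excedance number and
Denert's statistic, have generalizations that depend on a gap $g$ and a level
$\ell$. Huang, Wen and Yan proved that the pairs $(g\des_\ell,g\maj_\ell)$ and
$(g\exc_\ell,g\den_h)$ have the same distribution on the multipermutations of
any multiset whenever $1\le h\le g+\ell$. We give a short, self-contained proof
of this theorem. We express all four statistics by comparing the letters of a
word with a sequence of thresholds. An exchange of two adjacent letters, which
goes back to Han, shows that the order of the thresholds is irrelevant, and an
induction on the length of the word does the rest. The same argument shows that
$(g\exc_\ell,g\den_h)$ is $(g+\ell-1)$-Euler-Mahonian for a class of multisets
that contains $\{1^k,2^k,\ldots,n^k\}$.

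\section{Introduction}

Let $M=\{1^{k_1},2^{k_2},\ldots,n^{k_n}\}$ be the multiset of size $m$ in which
the letter $i$ has multiplicity $k_i\ge1$. We write $\mathfrak S_M$ for the set
of its {\em multipermutations}, the words obtained by listing its elements in
some order. For $w=\alpha_1\alpha_2\ldots\alpha_m\in\mathfrak S_M$, we write
$\bar w=x_1x_2\ldots x_m$ for the same letters in weakly increasing order. Put
\[
\Inv(w)=\{(i,j)\mid i<j,\ \alpha_i>\alpha_j\},\qquad \inv(w)=|\Inv(w)|,
\]
and let $\imv(w)$ count the pairs $i<j$ with $\alpha_i\ge\alpha_j$. A statistic
with the same distribution as $\inv$ is called {\em Mahonian}.

Let $g,\ell,h$ be positive integers. The statistics below were studied on
permutations by Liu \cite{Liu1} and on multipermutations by Huang, Wen and Yan
\cite{HWY}, whose notation we follow.

\begin{definition}
For $w\in\mathfrak S_M$, let
\begin{align*}
g\Des_\ell(w)&=\{i<m\mid \alpha_i\ge\alpha_{i+1}+g,\ \alpha_{i+1}\ge\ell\},\\
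g\Inv_\ell(w)&=\{(i,j)\in\Inv(w)\mid \alpha_j<\ell\ \text{ or }\ \alpha_i<\alpha_j+g\}.
\end{align*}
The {\bf $g$-gap $\ell$-level descent number} and {\bf major index} are
\[
g\des_\ell(w)=|g\Des_\ell(w)|,\qquad
g\maj_\ell(w)=\sum_{i\in g\Des_\ell(w)}i+|g\Inv_\ell(w)|.
\]
\end{definition}

\begin{definition}
For $w\in\mathfrak S_M$, let
$g\Excp_h(w)=\{i\mid \alpha_i\ge x_i+g,\ \alpha_i\ge h\}$. Let $g\Exc_h(w)$ be
the subword of $w$ in these positions, and let $g\Nexc_h(w)$ be the subword in
the other positions. The {\bf $g$-gap $\ell$-level excedance number} and the
{\bf $g$-gap $h$-level Denert's statistic} are
\begin{align*}
g\exc_\ell(w)&=|\{i\mid \alpha_i\ge x_i+g,\ x_i\ge\ell\}|,\\
g\den_h(w)&=\sum_{i\in g\Excp_h(w)}\bigl(i+B_i^g(w)\bigr)
+\imv(g\Exc_h(w))+\inv(g\Nexc_h(w)),
\end{align*}
where $B^g_i(w)=|\{j\mid \alpha_i-g<x_j<\alpha_i\}|$.
\end{definition}

For example, take $w=41532312$, so that $\bar w=11223345$ and $\inv(w)=17$.
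Here $2\Des_2(w)=\{3\}$ and $|2\Inv_2(w)|=11$, which gives $2\maj_2(w)=14$.
Also $2\exc_2(w)=1$ and $2\Excp_4(w)=\{1,3\}$, and
\[
2\den_4(w)=(1+2)+(3+1)+\imv(45)+\inv(132312)=13.
\]

For $g=\ell=h=1$ we recover the classical pairs $(\des,\maj)$ and
$(\exc,\den)$. Their equidistribution on permutations was conjectured by Denert
\cite{Denert} and proved by Foata and Zeilberger \cite{FZ}. Han \cite{Han}
extended it to multipermutations. The pair $(r\des_1,r\maj_1)$ is Rawlings's
pair $(r\des,r\maj)$ \cite{Raw}, and a pair equidistributed with it is called
{\em $r$-Euler-Mahonian}. After work of Liu \cite{Liu1}, Huang, Lin and Yan
\cite{HLY1}, and Huang and Yan \cite{HY}, Liu \cite{Liu2} showed that
$(g\exc_\ell,g\den_h)$ is $(g+\ell-1)$-Euler-Mahonian on permutations for
$1\le h\le g+\ell$. On multipermutations, Huang, Lin and Yan \cite{HLY2} settled
the case $\ell=h=1$ of the next theorem and conjectured the case $g=1$, $h=\ell$.

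\begin{theorem}[Huang--Wen--Yan \cite{HWY}]\label{th-main}
If $g,\ell\ge1$ and $1\le h\le g+\ell$, then
\begin{equation}\label{eq-main}
\sum_{w\in\mathfrak S_M}t^{g\des_\ell(w)}q^{g\maj_\ell(w)}
=\sum_{w\in\mathfrak S_M}t^{g\exc_\ell(w)}q^{g\den_h(w)}.
\end{equation}
\end{theorem}

The proof in \cite{HWY} is the only proof of the full statement that we know.
It constructs two insertion bijections, each with its own labeling scheme, and
tracks the statistics as the copies of the largest letter are inserted. Our
purpose is to give a simpler one, whose only construction is a swap of two
adjacent letters. It also yields the following result, which was proved in
\cite{HWY} for $k_1=k_2=\cdots=k_n$.

\begin{theorem}\label{th-regular}
Let $g,\ell\ge1$, $1\le h\le g+\ell$ and $r=g+\ell-1$. If $k_i=k_{i+\ell-1}$ for
all $1\le i\le n-r$, then $(g\exc_\ell,g\den_h)$ is $r$-Euler-Mahonian over
$\mathfrak S_M$.
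\end{theorem}

The closest antecedent of our proof is Han's fundamental transformation
\cite{Han}; see also Foata and Han \cite{FH}. The statistic $\sd$ of Section~2
is Han's cyclic-interval statistic on biwords, and the involution of
Subsection~2.1 is his contextual commutation. For $g=h=1$, Theorem~\ref{th-den}
is the known equivalence of two forms of $\den$ \cite{FZ,Han}. Biwords also
appear in Liu's refinement \cite{Liu3} of the case $\ell=h=1$. What we add is a
different use of the commutation. We allow the second row of the biword to be
arbitrary, so that it can encode $g$, $\ell$ and $h$. We replace the
factorization into cycles, and the algorithm that inverts it, by one induction
(Lemma~\ref{lem-ind}). Finally, we remove the dependence on $h$ by observing
that $\sd$ does not involve the first threshold.

Related ideas occur in rook theory. Dworkin \cite{Dworkin} studied a statistic
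for $q$-hit numbers on Ferrers boards with permuted columns, and Haglund
\cite{Haglund} used it to reprove the theorem of Foata and Zeilberger. Major
indices governed by a threshold function appear in Kasraoui's classification
\cite{Kasraoui}. Li and Zheng \cite{LZ} recently showed that, on permutations,
their joint distribution with the descent number is a $q$-hit polynomial and
depends only on the multiset of thresholds. Our proofs do not rely on any of the
cited results.

\section{Proofs}

We first set up the common form of the statistics. Let $\chi(P)$ be $1$ if $P$
is true and $0$ otherwise. A {\em threshold} is a positive integer or $\infty$.
Given a word $w=\alpha_1\ldots\alpha_m$ of positive integers and a word
$\tau=\tau_1\ldots\tau_m$ of thresholds, set
\begin{equation}\label{eq-dj}
\sd_j(w,\tau)=\sum_{i<j}\bigl(\chi(\alpha_i>\alpha_j)+\chi(\alpha_j>\tau_j)
-\chi(\alpha_i>\tau_j)\bigr),
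\end{equation}
and
\[
\se(w,\tau)=\sum_{j=1}^m\chi(\alpha_j>\tau_j),\qquad
\sd(w,\tau)=\sum_{j=1}^m\sd_j(w,\tau),\qquad
\wt(w,\tau)=t^{\se(w,\tau)}q^{\sd(w,\tau)}.
\]
Allowing $i=j$ in \eqref{eq-dj} adds a zero term, so
\begin{equation}\label{eq-d}
\sd(w,\tau)=\inv(w)+\sum_{j:\ \alpha_j>\tau_j}j
-|\{(i,j)\mid i\le j,\ \alpha_i>\tau_j\}|.
\end{equation}
Two properties can be read off from the definitions.
\begin{itemize}
\item[(P1)] $\sd_j(w,\tau)$ depends only on $\alpha_j$, $\tau_j$ and the
multiset $\{\alpha_1,\ldots,\alpha_j\}$. Moreover, $\sd_1(w,\tau)=0$.
\item[(P2)] A threshold that is at least as large as every letter of $w$ can be
replaced by $\infty$ without changing $\wt(w,\tau)$.
\end{itemize}
For any finite multiset $N$ of positive integers and any word $\tau$ of $|N|$
thresholds, let
\[
F_N(\tau)=\sum_{w\in\mathfrak S_N}\wt(w,\tau).
\]

Theorem~\ref{th-main} will follow from three statements, which are proved in
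Subsections 2.1, 2.2 and 2.3, respectively.

\begin{theorem}\label{th-sym}
$F_N(\tau)$ is unchanged when the entries of $\tau$ are permuted.
\end{theorem}

\begin{theorem}\label{th-maj}
Let $\rho=f(x_1)f(x_2)\ldots f(x_m)$, where
\begin{equation}\label{eq-f}
f(a)=\begin{cases}a+g-1&\text{if }a\ge\ell,\\ \infty&\text{if }a<\ell.\end{cases}
\end{equation}
Then $\sum_{w\in\mathfrak S_M}t^{g\des_\ell(w)}q^{g\maj_\ell(w)}=F_M(\rho)$.
\end{theorem}

\begin{theorem}\label{th-den}
Let $\sigma=\sigma_1\ldots\sigma_m$, where $\sigma_j=\max\{x_j+g,h\}-1$. Then
$g\den_h(w)=\sd(w,\sigma)$ for every $w\in\mathfrak S_M$.
\end{theorem}

Theorem~\ref{th-sym} implies that $\sd$ is Mahonian for every choice of
thresholds. In particular, $g\den_h$ is Mahonian for all $g,h\ge1$.

\begin{corollary}\label{cor-mah}
For every $\tau$ of length $|N|$, we have
$\sum_{w\in\mathfrak S_N}q^{\sd(w,\tau)}=\sum_{w\in\mathfrak S_N}q^{\inv(w)}$.
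\end{corollary}

\begin{proof}
The left side is $F_N(\tau)$ at $t=1$. By (P1) it does not depend on $\tau_1$,
so by Theorem~\ref{th-sym} it does not depend on any entry of $\tau$. Take all
entries equal to $\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th-main}]
By definition, $g\exc_\ell(w)=\se(w,\rho)$. Theorems \ref{th-maj} and
\ref{th-den} therefore turn \eqref{eq-main} into
\begin{equation}\label{eq-goal}
\sum_{w\in\mathfrak S_M}t^{\se(w,\rho)}q^{\sd(w,\rho)}
=\sum_{w\in\mathfrak S_M}t^{\se(w,\rho)}q^{\sd(w,\sigma)}.
\end{equation}
Let $\delta$ be the number of indices $j$ with $x_j<\ell$. For $j\le\delta$ we
have $\rho_j=\infty$. For $j>\delta$ we have $h\le g+\ell\le g+x_j$, so
$\sigma_j=\rho_j$.

Fix the last $m-\delta$ letters of $w$, and let the prefix
$u=\alpha_1\ldots\alpha_\delta$ run through all arrangements of the other
letters. Then $\se(w,\rho)$ is constant. By (P1), so is
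$\sd_j(w,\rho)=\sd_j(w,\sigma)$ for each $j>\delta$. The terms with
$j\le\delta$ add up to $\sd(u,\rho_1\ldots\rho_\delta)$ on the left and to
$\sd(u,\sigma_1\ldots\sigma_\delta)$ on the right. These have the same
distribution by Corollary~\ref{cor-mah}. Summing over the fixed letters gives
\eqref{eq-goal}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th-regular}]
By Theorems \ref{th-main} and \ref{th-maj}, the generating function of
$(g\exc_\ell,g\den_h)$ is $F_M(\rho)$. By (P2) and Theorem~\ref{th-sym}, it
depends only on the multiset of entries of $\rho$ that are less than $n$. This
multiset consists of $k_{i+\ell-1}$ copies of $i+r-1$ for each $1\le i\le n-r$.
For the parameters $(r,1)$ in place of $(g,\ell)$, it consists of $k_i$ copies
of $i+r-1$ for the same values of $i$. The two multisets agree by hypothesis,
and Theorem~\ref{th-maj} identifies $F_M(\rho)$ with the generating function of
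$(r\des,r\maj)$.
\end{proof}

It remains to prove Theorems \ref{th-sym}, \ref{th-maj} and \ref{th-den}.

\subsection{An involution and the proof of Theorem \ref{th-sym}}

Fix $1\le p<|N|$, write $y=\tau_p$ and $z=\tau_{p+1}$, and let $\tau'$ be
obtained from $\tau$ by interchanging these two entries. It suffices to show
that $F_N(\tau)=F_N(\tau')$. For a letter $a$, put
\[
\nu(a)=\chi(a>y)+\chi(a>z).
\]
The function $\nu$ is weakly increasing and symmetric in $y$ and $z$.

\begin{framed}
\begin{center}
{\bf The map $w\mapsto w'$ on $\mathfrak S_N$}
\end{center}
If $|\nu(\alpha_p)-\nu(\alpha_{p+1})|=1$, obtain $w'$ from $w$ by interchanging
$\alpha_p$ and $\alpha_{p+1}$. Otherwise let $w'=w$.
\end{framed}

For example, let $w=41532312$ and $\tau=(\infty,6,4,3,4,\infty,3,\infty)$. For
$p=2$ we have $\nu(1)=0$ and $\nu(5)=1$, so $w'=45132312$. For $p=3$ we have
$\nu(5)=2$ and $\nu(3)=0$, so $w'=w$. In both cases
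$\wt(w',\tau')=\wt(w,\tau)=tq^{14}$.

The condition for a swap is symmetric in the two letters, so the map is an
involution. Theorem~\ref{th-sym} thus follows from the next lemma.

\begin{lemma}\label{lem-swap}
For every $w\in\mathfrak S_N$, we have $\wt(w',\tau')=\wt(w,\tau)$.
\end{lemma}

\begin{proof}
Let $a,b$ and $a',b'$ be the letters of $w$ and $w'$ in positions $p,p+1$. We
claim that
\begin{align}
\chi(a>y)+\chi(b>z)&=\chi(a'>z)+\chi(b'>y),\label{eq-one}\\
\chi(a>b)-\nu(a)&=\chi(a'>b')-\nu(a').\label{eq-two}
\end{align}
If the letters are interchanged, then \eqref{eq-one} is trivial. In this case
\eqref{eq-two} reads $\chi(a>b)-\chi(b>a)=\nu(a)-\nu(b)$, which holds because
$\nu$ is weakly increasing and $|\nu(a)-\nu(b)|=1$. If they are not
interchanged, then \eqref{eq-two} is trivial, and \eqref{eq-one} reads
$\chi(a>y)-\chi(a>z)=\chi(b>y)-\chi(b>z)$. Either $\nu(a),\nu(b)\in\{0,2\}$ and
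both sides vanish, or $\nu(a)=\nu(b)=1$ and both sides are $1$ or both are $-1$,
according as $y<z$ or $y>z$. This proves the claim.

By \eqref{eq-one}, the statistic $\se$ is preserved. By (P1), so is $\sd_j$ for
$j\ne p,p+1$. Writing $\varepsilon$ for the left side of \eqref{eq-one}, we
obtain from \eqref{eq-dj} that
\[
(\sd_p+\sd_{p+1})(w,\tau)
=\sum_{i<p}\bigl(\chi(\alpha_i>a)+\chi(\alpha_i>b)-\nu(\alpha_i)\bigr)
+p\,\varepsilon+\bigl(\chi(a>b)-\nu(a)\bigr).
\]
The sum over $i<p$ is symmetric in $a$ and $b$, and the other two terms are
preserved by \eqref{eq-one} and \eqref{eq-two}.
\end{proof}

\subsection{Proof of Theorem \ref{th-maj}}

The function $f$ in \eqref{eq-f} satisfies $f(a)\ge a$, and this is the only
property of $f$ needed in the following lemma. For a nonempty multiset $N$ and a
threshold $c$, let
\[
G_N(c)=\sum_{w=\alpha_1\ldots\alpha_m\in\mathfrak S_N}
\wt\bigl(w,\,f(\alpha_2)\ldots f(\alpha_m)\,c\bigr).
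\]

\begin{lemma}\label{lem-ind}
If $x_1\le\cdots\le x_m$ are the elements of $N$, then
\[
G_N(c)=F_N\bigl(f(x_1)\ldots f(x_{m-1})\,c\bigr).
\]
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$ the two sides are the same. Let $m\ge2$, fix
a letter $a\in N$, and consider on each side the words ending in $a$. Let $N'$
be $N$ with one copy of $a$ removed. By (P1), the last position contributes one
and the same factor to the weights of all these words, on both sides. So it
suffices to prove
\begin{equation}\label{eq-step}
G_{N'}\bigl(f(a)\bigr)=F_{N'}\bigl(f(x_1)\ldots f(x_{m-1})\bigr).
\end{equation}
Let $x'_1\le\cdots\le x'_{m-1}$ be the elements of $N'$. By induction, the left
side of \eqref{eq-step} equals $F_{N'}\bigl(f(x'_1)\ldots f(x'_{m-2})f(a)\bigr)$.

If $a<x_m$, then $x'_{m-1}=x_m$. Hence $x'_1\ldots x'_{m-2}\,a$ is a
rearrangement of $x_1\ldots x_{m-1}$, and \eqref{eq-step} follows from
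Theorem~\ref{th-sym}. If $a=x_m$, then $x'_i=x_i$ for all $i<m$. Both $f(a)$ and
$f(x_{m-1})$ are then at least as large as every letter of $N'$, and
\eqref{eq-step} follows from (P2).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th-maj}]
Let $w\in\mathfrak S_M$ and $\tau=f(\alpha_2)\ldots f(\alpha_m)\,\infty$. For
$i\le j<m$, the inequality $\alpha_i>\tau_j$ says that
$\alpha_i\ge\alpha_{j+1}+g$ and $\alpha_{j+1}\ge\ell$, that is,
$(i,j+1)\in\Inv(w)\setminus g\Inv_\ell(w)$. For $i=j$ it says that
$j\in g\Des_\ell(w)$. Hence $\se(w,\tau)=g\des_\ell(w)$, and \eqref{eq-d} gives
$\sd(w,\tau)=g\maj_\ell(w)$. By (P2) and Lemma~\ref{lem-ind},
\[
\sum_{w\in\mathfrak S_M}t^{g\des_\ell(w)}q^{g\maj_\ell(w)}
=G_M(\infty)=G_M\bigl(f(x_m)\bigr)=F_M(\rho).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th-den}}

Let $E=g\Excp_h(w)$, so that $E=\{i\mid\alpha_i>\sigma_i\}$. For each position
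$i$, put
\[
L_i=|\{j<i\mid\alpha_j\ge\alpha_i\}|,\quad
R_i=|\{j>i\mid\alpha_j<\alpha_i\}|,\quad
C_i=|\{j\ge i\mid\alpha_i>\sigma_j\}|.
\]
The word $\sigma$ is weakly increasing. Thus $C_i=0$ for $i\notin E$, and
\eqref{eq-d} becomes
\[
\sd(w,\sigma)=\sum_{i\in E}(i+R_i-C_i)+\sum_{i\notin E}R_i.
\]
For the same reason, if $i<j$, $\alpha_i\ge\alpha_j$ and $j\in E$, then
$i\in E$. It follows that $\imv(g\Exc_h(w))=\sum_{i\in E}L_i$ and
$\inv(g\Nexc_h(w))=\sum_{i\notin E}R_i$, so
\[
g\den_h(w)=\sum_{i\in E}\bigl(i+B_i^g(w)+L_i\bigr)+\sum_{i\notin E}R_i.
\]

To compare the two expressions, fix $i\in E$ and count the letters smaller than
$\alpha_i$ in two ways. In $w$ there are $(i-1-L_i)+R_i$ of them. In $\bar w$,
those greater than $\alpha_i-g$ are counted by $B_i^g(w)$. Since
$\alpha_i\ge h$, the remaining condition $x_j\le\alpha_i-g$ is equivalent to
$\alpha_i>\sigma_j$. It holds for all $j<i$ and for exactly $C_i$ indices
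$j\ge i$. Therefore
\[
(i-1-L_i)+R_i=B_i^g(w)+(i-1)+C_i.
\]
This gives $R_i-C_i=B_i^g(w)+L_i$, and so $\sd(w,\sigma)=g\den_h(w)$.\qed

\end{document}
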